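\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\L{\mathcal L}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sgn}}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{\bf Smooth Fit at Almost Every Time\\ in Optimal Stopping Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize
We show that the value function of a finite horizon optimal stopping problem for an elliptic diffusion in $\R^d$ is continuously differentiable outside a set of times of Hausdorff dimension at most $d/(\gamma+2)$, provided that the data are of class $C^\gamma$ and Lipschitz in time. Nothing is assumed about the optimal stopping boundary, and no monotonicity or sign condition is imposed. The bound is sharp for all $d$ and $\gamma$. Thus smooth fit holds at almost every time when $\gamma>d-2$, and outside a set of times of dimension zero when the data are smooth. When $\gamma<d-2$ it can fail at every time, even for Brownian motion. The proof shows that the points where smooth fit fails behave like an algebraic set, although the boundary need not have a Taylor expansion of high order at these points.
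\par}

\section{Introduction}

The principle of smooth fit asserts that the value function of an optimal stopping problem meets the gain function with matching first derivatives. For a non-degenerate diffusion the \emph{space} derivatives always match (see \cite{BL}, \cite{Fr}), while the \emph{time} derivative can jump. De Angelis and Peskir \cite{DP} proved that it is continuous at boundary points which are probabilistically regular for the interior of the stopping set. This is a hypothesis on the unknown boundary. It is normally verified through monotonicity or Lipschitz continuity of the boundary, and in several dimensions this can be out of reach (see e.g.\ \cite[Remark 3.17]{FS}). One is therefore led to ask what remains true with no hypothesis on the boundary. In dimension one, under a strict sign condition on the data, Blanchet, Dolbeault and Monneau \cite{BDM} proved that the time derivative is continuous at almost every time. To our knowledge it has not been known whether this holds in all dimensions, even for Brownian motion with a constant running cost.

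In this paper we determine how large the set of exceptional times can be. For data of class $C^\gamma$ in $\R^d$ that are Lipschitz in time, its largest possible Hausdorff dimension equals
\begin{equation}\label{1.1}
\min\Big\{1,\ \frac{d}{\gamma+2}\Big\}\,.
\end{equation}
In particular, (i) for smooth data the value function is $C^1$ outside a set of times of dimension zero, in every dimension; (ii) it is $C^1$ at almost every time if $\gamma>d-2$; and (iii) the conclusion of \cite{BDM} is false for H\"older data in every dimension $d\ge3$. Indeed, when $\gamma<d-2$ we construct a problem in which smooth fit fails at \emph{every} time. We do not decide whether the exceptional set is Lebesgue null in the borderline case $\gamma=d-2$.

In Section 2 we formulate the problem and list the known facts that we use. In Section 3 we describe the points where the time derivative jumps and compare translates of the solution centred at such points. In Section 4 we show that the boundary is smooth in a wide parabolic region attached to each of them. Section 5 contains a Sard theorem for these points (Proposition 7) and the upper bound (Theorem 8 and Corollary 9). The matching examples are given in Section 6 (Theorem 12).

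The number \eqref{1.1} is the Morse--Sard exponent for functions of class $C^{\gamma+2}$ on $\R^d$. Heuristically, the boundary near a jump is a graph $t=g(x)$ and the jumps are the critical points of $g$. Sard's theorem cannot be applied, however, because $g$ need not be $C^{2,\alpha}$ even when the data are constant (see \cite{HV}, \cite{EKM}). We prove instead that the solution, recentred at a jump point, depends on that point \emph{polynomially} up to an error of arbitrarily high order. It follows that every point in the polynomial hull of the jump points is nearly a jump point, and the hull has a bounded number of components. The use of semialgebraic sets to count critical values is due to Yomdin \cite{Yo}. Lemma 3 is a three-scale argument of the kind used by Simon \cite{Si}. The examples combine Whitney's idea \cite{Wh} with a boundary layer expansion.

The closest earlier results concern the parabolic obstacle problem. Its blow-ups were classified in \cite{CPS} and shown to be unique in \cite{Bl}. Lindgren and Monneau \cite{LM} placed the points with a time-dependent blow-up on $C^2$ graphs, which is the smoothness required by Sard's theorem only when $d\le2$. Engelstein, Kim and Munoz \cite{EKM} studied \emph{decreasing} solutions with constant data (the supercooled Stefan problem). They identified these points with the discontinuities of the time derivative, and their estimates bound the dimension of the exceptional times by $(d-1)/2$. For \emph{increasing} solutions (the melting problem) the singular times were estimated in \cite{FRS} and \cite{Co}, and Long \cite{Lo} recently showed that they have dimension zero. In the melting problem the time derivative is continuous \cite{CF}, so the singular points of those papers are of a different kind from the ones studied here.

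\section{Problem formulation}

In this section we describe the setting and collect the known results used below.

\medskip
1.\ \emph{Optimal stopping problem}. Let $X$ be a diffusion in $\R^d$ with generator $\mathbb L_X=a(t,x)\!:\!D^2+b(t,x)\cdot\nabla$, where $a$ is symmetric and positive definite. We consider
\begin{equation}\label{2.1}
V(t,x)=\sup_{t\le\tau\le T}\mathsf E_{t,x}\Big[\int_t^\tau\! e^{-\Lambda_s}H(s,X_s)\,ds
+e^{-\Lambda_\tau}\big(G(\tau,X_\tau)1_{\{\tau<T\}}+\Phi(X_T)1_{\{\tau=T\}}\big)\Big]
\end{equation}
where $\Lambda_s=\int_t^s\lambda(r,X_r)\,dr$ with $\lambda\ge0$, the gain function $G$ is $C^{1,2}$, and $\Phi\ge G(T,\cdot)$. Put $\tilde H=G_t+\mathbb L_XG-\lambda G+H$.

From now on we \emph{reverse time} and write points as $y=(x,t)$. Set $u(x,t)=(V-G)(T-t,x)$ and $f(x,t)=-\tilde H(T-t,x)$, reverse time in $a,b,\lambda$ as well, and let $\L=\partial_t-a\!:\!D^2-b\cdot\nabla+\lambda$. Our standing premise is that $u$ belongs to $W^{2,1}_{p,loc}$ for all $p<\infty$ and solves
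\begin{equation}\label{2.2}
u\ge0,\qquad \L u\ge-f\ \text{ a.e.},\qquad \L u=-f\ \text{ on }\{u>0\}.
\end{equation}
This is the classical variational inequality for \eqref{2.1}, valid under the usual boundedness or growth conditions (see \cite{BL}, \cite{Fr}, \cite{Kr}). Sections 3--5 are local and apply to any solution of \eqref{2.2} in an open set. We refer to $a,b,\lambda,f$ as the \emph{data}.

\medskip
2.\ \emph{Smoothness of the data}. We write $|y|$ for the Euclidean norm and $\|y\|=\max\{|x|,|t|^{1/2}\}$. The set $Q_\rho(y)$ is the closed $\|\cdot\|$-ball, $Q^-_\rho(y)$ is its part not later than $y$, and $Q_\rho=Q_\rho(0)$. In Sections 4 and 5 a time derivative counts twice in the order $|\beta|$ of $\partial^\beta$. We put $u^p=u(p+\cdot)$.

For $\gamma>0$ we say that $g\in\cC^\gamma$ if $g$ is locally Lipschitz in $t$ and, locally uniformly in $z$, there are polynomials $P_z$ of degree at most $\gamma$ with bounded coefficients such that $|g(z+y)-P_z(y)|\le C\|y\|^\gamma$ for small $y$. For $\gamma\ge1$ this class contains all functions that are $C^\gamma$ in $(x,t)$, and $\cC^1$ contains all Lipschitz functions.

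\medskip
3.\ \emph{Exceptional times}. We say that \emph{smooth fit holds at} $z$ if $u$ is differentiable at $z$ and $(\nabla u,u_t)$ is continuous at $z$ relative to the set where it is defined. Let $\Sigma$ be the set of points at which this fails, and let
\[
\cT=\{\,t\in(0,T)\mid (x,t)\in\Sigma\text{ for some }x\,\}.
\]

\medskip
4.\ \emph{Known facts}. We use freely the maximum principle, the weak Harnack inequality, and the $W^{2,1}_p$ and Schauder estimates (see \cite{Li}). We also need the following.

\smallskip
(A) If the data are H\"older continuous then $u_t$ and $D^2u$ are locally bounded in terms of $\sup u$, the ellipticity, and the H\"older norms (see \cite[Section 4]{CPS} and \cite{FNPP}). Hence $\nabla u$ is continuous and $|\nabla u|^2\le Cu$ locally. Moreover $u_t$ is continuous on $\{u>0\}$.

\smallskip
(B) If $f$ is bounded below by a positive constant and $y_0$ lies in the closure of $\{u>0\}$, then $\sup_{Q_s^-(y_0)}u\ge cs^2$ for $s\le1$. This is the maximum principle for $u-c(|x-x_0|^2+t_0-t)$ on $\{u>0\}$.

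\smallskip
(C) If $u$ and $u'$ solve \eqref{2.2} with data differing by at most $\eta$, then $w=u-u'$ satisfies
\[
\sgn(w)\,\L w\le C\eta\ \text{ a.e.},\qquad |\L w|\le C\eta\ \text{ on }\{u>0,\ u'>0\}
\]
where $C$ depends only on bounds for $u',\nabla u',D^2u'$. This follows by subtraction, since $w>0$ forces $u>0$ and $w<0$ forces $u'>0$.

\smallskip
(D) Let $U$ solve \eqref{2.2} on $\R^{d+1}$ with $b=0$, $\lambda=0$, and constant $a$ and $f>0$. Suppose that $U_t$ and $D^2U$ are bounded and $0\in\partial\{U>0\}$, and put $U_\rho(x,t)=\rho^{-2}U(\rho x,\rho^2t)$. Then either $U_\rho=U$ on $\{t\le0\}$ for all $\rho>0$, or $U_\rho\to\frac12(e\cdot x)_+^2$ locally uniformly along a sequence $\rho\downarrow0$, where $e\cdot ae=f$. Indeed, the Weiss energy of $U_\rho$ is non-decreasing in $\rho$, and is constant only for homogeneous solutions. The non-zero homogeneous solutions on $\{t\le0\}$ are the half-space solutions and polynomials, and the polynomials share the largest energy (\cite{We}, \cite[Lemmas 6.2 and 6.3]{CPS}). So a polynomial blow-up forces the energy to be constant. A half-space blow-up extends to $t>0$ by (C) and the maximum principle.

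\smallskip
(E) Let $Z$ be a subset of a closed ball of radius at most one in $\R^{d+1}$, defined in that ball by a bounded number of polynomial equations and weak inequalities of bounded degree. Then $Z$ has a bounded number of connected components, and any two points of one component are joined in $Z$ by a path of bounded length. The bounds do not depend on the coefficients of the polynomials (see \cite[Chapter 4]{YC}).

\section{Flat points}

In this section we show that the solution is bounded below by a linear function of time just before a jump, and we derive the basic stability properties of such points. Given $m\in(0,1)$, we say that $p$ is \emph{$\delta$-flat} for $u$ at the scale $\rho$ if
\begin{equation}\label{3.1}
u(p)\le\delta\rho^2\qquad\text{and}\qquad u^p(x,t)\ge-mt-\delta\rho^2\ \text{ on }Q_\rho\,.
\end{equation}
We say that $p$ is $\delta$-flat \emph{on} an interval if this holds for all $\rho$ in that interval. Note that \eqref{3.1} makes $u^p$ positive on $Q_\rho\cap\{t<-\delta\rho^2/m\}$.

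\medskip
\textbf{Lemma 1.} \emph{Let the data belong to $\cC^\gamma$ and let $z\in\Sigma$. Then $u(z)=0$ and there is $\mu(z)\in(0,f(z)]$ such that $u^z_t(0,t)\to-\mu(z)$ as $t\uparrow0$. If $m<\mu(z)$ and $\delta>0$, then $z$ is $\delta$-flat at all sufficiently small scales.}

\medskip
\textbf{Proof.} By (A) we have $z\in\partial\{u>0\}$, and for one choice of sign the essential supremum $\mu_\rho$ of $(\pm u_t)_+$ over $Q_\rho(z)$ decreases to a limit $\mu>0$ as $\rho\downarrow0$. Let $w_\sigma=\pm(u^{(0,\sigma)}-u)/\sigma$. By (C), for small $\sigma>0$ the function $\mu_{2\rho}-(w_\sigma)_+$ is a non-negative supersolution on $Q_\rho(z)$ with a right-hand side bounded independently of $\sigma$ and $\rho$. Apply the weak Harnack inequality to it, let $\sigma\downarrow0$, and estimate the infimum by the values at points of $\{u>0\}$ that tend to $z$ with $\pm u_t\to\mu$. Letting $\rho\downarrow0$ we find that $\pm u^z_t(\rho x,\rho^2t)\to\mu$ locally in measure on $\{t<0\}$.

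By (A) the functions $\rho^{-2}u^z(\rho x,\rho^2t)$ are precompact. Every limit $U$ satisfies $U\ge0$, $U(0)=0$ and $U_t=\pm\mu$ on $\{t<0\}$. The sign must therefore be minus, and $U(x,t)=U(x,0)-\mu t\ge-\mu t$ for $t\le0$. This gives flatness. The Schauder estimates near $(0,-1)$ give the limit of $u_t^z(0,t)$. Finally $f(z)=\mu+a(z)\!:\!D^2U(0,-1)\ge\mu$, because $U(\cdot,-1)$ has a minimum at $0$. \qed

In the rest of this section, in Section 4, and in Proposition 7 we fix $m$, numbers $M,M_1,M_2,\ldots$, and an integer $N\ge3$. We set
\[
\eps=\frac1{100N},\qquad \alpha=2-\eps,\qquad \alpha'=2-\frac\eps2\,.
\]
A solution of \eqref{2.2} on $Q_4$ is called \emph{normalised} if $a\ge I/M$ and the data and $|u|+|\nabla u|+|D^2u|+|u_t|$ are bounded by $M$. We denote by $\cS$ the class of normalised solutions with $f\ge m/2$ whose data have derivatives of order $k$ bounded by $M_k$ for every $k\ge1$. Constants $c,C$ depend only on $d$ and the fixed quantities. For a function $w$ we write
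\[
S(\rho)=\sup_{Q_\rho}|w|\qquad\text{and}\qquad S_0(\rho)=\sup_{|x|\le\rho}|w(x,-\rho^2)|\,.
\]

\textbf{Lemma 2.} \emph{Let $\L$ be the operator of $v^p$, where $v\in\cS$ and $p\in Q_3$. Let $\rho\le1$ and $\theta\le1/8$. Suppose that $\sgn(w)\L w\le A$ on $Q_\rho$ and $|\L w|\le A$ on $Q_\rho\cap\{t\le-\theta^4\rho^2\}$, and put $K=S(\rho)+A\rho^2$. Then, with $C$ independent of $\theta$,}
\begin{align}
&|w(y)-w(y')|\le CK\|y-y'\|/\rho\quad\text{for } y,y'\in Q_{\rho/2}\cap\{t\le-\theta^4\rho^2\},\label{3.2}\\
&S(\theta\rho)\le CS_0(\theta\rho)+C\theta^{\alpha'}K,\label{3.3}\\
&S_0(\theta^2\rho)\ge\theta S_0(\theta\rho)-C\theta^{1+\alpha'}K.\label{3.4}
\end{align}

\textbf{Proof.} By scaling we may take $\rho=K=1$. The interior $W^{2,1}_p$ estimate with a large exponent gives \eqref{3.2}, as well as an affine function $l(x)$ such that
\[
|w(x,t)-l(x)|\le C\|(x,t+\theta^4)\|^{\alpha'}\quad\text{on }Q_{1/2}\cap\{t\le-\theta^4\}.
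\]
Since $\sup_{|x|\le\theta^2}|l|\ge\theta\sup_{|x|\le\theta}|l|$, this yields \eqref{3.4}. It also yields $|w(x,-\theta^2)|\le B(1+|x|^2/\theta^2)$ for $|x|\le1/2$, where $B=C(S_0(\theta)+\theta^{\alpha'})\ge4\theta^2$. The function $\Psi=B\theta^{-2}(\theta^2+|x|^2+C(t+\theta^2))$ satisfies $\L\Psi\ge1$ on $\{|x|\le1/2,\ |t|\le\theta^2\}$ and dominates $|w|$ on the parabolic boundary. Hence $|w|\le\Psi$ and \eqref{3.3} follows. \qed

Each application of Lemma 2 below produces factors $C\theta^{\eps/2}$ with $C$ independent of $\theta$. We now fix $\theta$ so small that these can be absorbed, and we set
\[
\delta=m\theta^4/40\,.
\]
All other constants may depend on $\theta$. We will also use the following consequence of iteration. If $S(1/2)\le CA$ then
\begin{equation}\label{3.5}
S(\theta\rho)\le CA\rho^\alpha+\tfrac12\theta^\alpha S(\rho)\ \text{ on }[\ell/\theta,\tfrac12]
\quad\Longrightarrow\quad S(\rho)\le C'A\rho^\alpha\ \text{ on }[\ell,\tfrac12].
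\end{equation}

\textbf{Lemma 3.} \emph{Let $v\in\cS$ and let $p,q\in Q_3$ be $8\delta$-flat on $[\ell,1]$. Then}
\begin{equation}\label{3.6}
\sup_{Q_\rho}|v^p-v^q|\le C|p-q|\,\rho^\alpha+C\ell^{1/2}\rho^{3/2}\qquad\text{for }\ell\le\rho\le1\,.
\end{equation}

\textbf{Proof.} By (C) and flatness, Lemma 2 applies to $w=v^p-v^q$ for all $\rho\in[\ell,1]$ with $A=C|p-q|\ge S(1)$. Flatness and (A) also give $S(\ell)\le C\ell^2$. Put $\rho_j=\theta^j$ and let $k\ge1$ be the first index with $S(\rho_k)>A\rho_k^\alpha$. If there is none we are done. The inequalities
\begin{equation}\label{3.7}
S(\rho_j)>A\rho_j^\alpha\qquad\text{and}\qquad S(\rho_{j-1})+A\rho_{j-1}^2\le2\theta^{-\alpha}S(\rho_j)
\end{equation}
hold for $j=k$. Suppose that they hold for some $j$ with $\rho_{j-1}\ge\ell$. Then \eqref{3.3} gives $S_0(\rho_j)\ge cS(\rho_j)$ with $c$ independent of $\theta$, and \eqref{3.4} gives
\[
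S(\rho_{j+1})\ge(c\theta-C\theta^{1+\eps/2})S(\rho_j)\ge\theta^{3/2}S(\rho_j).
\]
Hence \eqref{3.7} holds for $j+1$. Continuing until the scale falls below $\ell$, we find that $S(\rho_j)\le C(\rho_j/\ell)^{3/2}S(\ell)$ whenever $j\ge k$ and $\rho_j\ge\ell$. For $j<k$ we have $S(\rho_j)\le A\rho_j^\alpha$. This proves \eqref{3.6}. \qed

The next lemma allows us to replace rough data by smooth data. An error $\eta$ trivially preserves flatness down to scales of order $\eta^{1/2}$. The sharp exponent in \eqref{1.1} requires the much smaller scale obtained here.

\medskip
\textbf{Lemma 4.} \emph{Let $u$ be normalised and $v\in\cS$, and suppose that $u$ and $v$, as well as their data, differ by at most $\eta$ on $Q_4$. Let $z\in Q_1$ be $\delta$-flat for $u$ on $(0,1]$, with $u_t^z(0,t)\le-m$ for $-1\le t<0$. If $\eta$ is small then there is $\tau$ with $|\tau|\le C\eta$ such that $z+(0,\tau)$ is $2\delta$-flat for $v$ on $[\eta^{1-\eps},1]$.}

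\medskip
\textbf{Proof.} Put $w_\tau=v^{z+(0,\tau)}-u^z$, $\rho_j=\theta^j$ and $e_j=\eta\rho_j^{1-\eps}$. Note that $e_j\le\eta^{\eps^2}\rho_j^2$ when $\rho_j\ge\eta^{1-\eps}$. Starting from $\tau_0=0$ we construct $\tau_j$ such that $|w_{\tau_j}|\le e_j$ on $Q_{\rho_j}$ and $|\tau_{j+1}-\tau_j|\le e_j/m$.

Suppose that $\tau_j$ has been found and $\rho_j\ge\eta^{1-\eps}$. For $|\sigma|\le e_j/m$ the value $w_{\tau_j+\sigma}(0,-\rho_{j+1}^2)$ differs by at most $e_j$ from $u^z(0,\sigma-\rho_{j+1}^2)-u^z(0,-\rho_{j+1}^2)$. By the hypothesis on $u_t$ it vanishes for some such $\sigma$, and we put $\tau_{j+1}=\tau_j+\sigma$. The function $w=w_{\tau_{j+1}}$ satisfies $S(\rho_j)\le(1+M/m)e_j\le\delta\rho_j^2$. Hence both solutions are positive on $Q_{\rho_j}\cap\{t\le-\theta^4\rho_j^2\}$. As $|\tau_{j+1}|\le2\eta/m$, Lemma 2 applies with $A=C\eta$ and $K\le Ce_j$. Since $w(0,-\rho_{j+1}^2)=0$, we get $S_0(\rho_{j+1})\le C\theta e_j$ from \eqref{3.2}. Then \eqref{3.3} gives $S(\rho_{j+1})\le C\theta e_j\le e_{j+1}$ as required.

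Let $\tau=\tau_k$, where $k$ is the first index with $\rho_k<\eta^{1-\eps}$. Then $|\tau-\tau_j|\le2e_j/m$, so that $|w_\tau|\le Ce_j$ on $Q_{\rho_j}$ for $j<k$. Thus $|w_\tau|\le C\eta^{\eps^2}\rho^2\le\delta\rho^2$ on $Q_\rho$ for all $\rho\in[\eta^{1-\eps},1]$. \qed

\section{Regularity of the boundary before a flat point}

In this section we show that the boundary is smooth in a wide parabolic region lying before a flat point. We say that $v$ is \emph{regular} on $Q_s(q)$ if
\begin{equation}\label{4.1}
v=\tfrac12\varphi_+^2,\qquad|\nabla\varphi|\ge c,\qquad|\partial^\beta\varphi|\le C_\beta\,s^{1-|\beta|}\ \text{ for all }\beta
\end{equation}
on $Q_s(q)$. The first lemma is the classical regularity theorem of \cite{Ca}, \cite{KN} and \cite{CPS}. We recall its proof because we need variable coefficients and uniform constants.

\medskip
\textbf{Lemma 5.} \emph{There is $\eps_0>0$ with the following property. Let $v\in\cS$, $q\in Q_3$, $s\le\eps_0$ and $e\cdot a(q)e=f(q)$. If $|v^q-\frac12(e\cdot x)_+^2|\le\eps_0s^2$ on $Q_s$, then $v$ is regular on $Q_{cs}(q)$.}

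\medskip
\textbf{Proof.} Let $o(1)$ refer to $\eps_0\downarrow0$. After rescaling and a linear change of variables we have $v=\frac12(x_d)_+^2+o(1)$ on $Q_1$, and the data equal $(I,0,0,1)+o(1)$ in every $C^k$. We shrink the cylinder a few times without comment.

1.\ By (B) and interior estimates $v_t\to0$ in measure. By (C) and the local maximum principle for the difference quotients in time, $v_t\to0$ uniformly. Fix a unit vector $\nu\in\R^d$ with $\nu_d>0$ and put $w=\partial_\nu v/\nu_d-v$. Then $w\ge-o(1)$, $w=0$ on $\{v=0\}$, and $\L w\ge1/2$ on $\{v>0\}$. The minimum principle for $w+c(|x-x_0|^2+t_0-t)$ on $\{v>0\}\cap Q^-_{1/16}(y_0)$ shows that $w(y_0)\ge0$ once $\eps_0$ is small, depending on $\nu$.

Consequently, every limit as $\eps_0\downarrow0$ of rescalings of $v$ about boundary points is independent of $t$ and non-decreasing in all such directions $\nu$. By (B) it equals $\frac12(x_d)_+^2$. Rescaling by the distance to the boundary and using interior estimates, we conclude that $D^2v=e_d\otimes e_d+o(1)$ uniformly on $\{v>0\}$, where $e_d$ is the last coordinate vector. Moreover $\{v>0\}$ lies above a graph in the direction $e_d$.

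2.\ The partial Legendre transform $\xi=(x_1,\ldots,x_{d-1},v_{x_d})$, $\psi(\xi,t)=x_d\xi_d-v$ is therefore defined on a half-cylinder $\{\xi_d>0\}$ of fixed size. The function $\psi$ is Lipschitz, vanishes on $\{\xi_d=0\}$, and satisfies $D^2\psi=e_d\otimes e_d+o(1)$. It solves a small smooth perturbation of
\[
\psi_t=\sum_{i<d}\psi_{ii}-\Big(1+\sum_{i<d}\psi_{id}^2\Big)\Big/\psi_{dd}+1\,.
\]
Its difference quotients in $t$ and in $\xi_i$ for $i<d$ vanish on $\{\xi_d=0\}$ and solve linear equations with leading coefficients $I+o(1)$ and bounded remaining terms. Hence they are bounded in $W^{2,1}_p$ up to the boundary for a fixed $p>d+2$. Solving the equation for $\psi_{dd}$, we see that $\psi_t$ and $D^2\psi$ are uniformly H\"older. The Schauder estimates then bound all derivatives of $\psi$.

Transforming back, the boundary is a smooth graph $x_d=g(x_1,\ldots,x_{d-1},t)$, and above it $v=\frac12(x_d-g)^2h$ with $h$ smooth and close to $1$. All bounds are uniform. We extend $h$ across the graph and take $\varphi=(x_d-g)\sqrt h$. \qed

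\textbf{Lemma 6.} \emph{Let $R$ be large enough and $\rho\le R^{-20}$. Let $v\in\cS$ and let $p\in Q_{5/2}$ be $4\delta$-flat on $[R^{-10}\rho,1]$. If $q=p+(x,-\rho^2)$ belongs to $\partial\{v>0\}$ and $|x|\le R\rho$, then $v$ is regular on $Q_{R^{-11}\rho}(q)$.}

\medskip
\textbf{Proof.} Suppose that this fails, with the constants given by Lemma 5, along a sequence with $R\to\infty$. Let $\ell\ge R^{-10}\rho$ be the smallest number such that $q$ is $8\delta$-flat on $[\ell,1]$. Since $|v^q-v^p|\le CR\rho$, we have $\ell\le C(R\rho)^{1/2}\to0$. Passing to a subsequence leaves two cases.

1.\ Suppose that $\ell>R^{-10}\rho$. Since $v(q)=0$, minimality of $\ell$ gives $\sup_{Q_\ell}(-mt-v^q)=8\delta\ell^2$. Along a subsequence the functions $\ell^{-2}v^q(\ell x,\ell^2t)$ converge to a solution $U$ as in (D), where $0\in\partial\{U>0\}$ by (B). We have $\sup_{Q_1}(-mt-U)=8\delta$. On the other hand $|p-q|\ell^{-\eps}\to0$, so Lemma 3 and the flatness of $p$ yield
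\[
\sup_{Q_K}\,(-mt-U)\le4\delta K^2+CK^{3/2}\qquad\text{for }K\ge1\,.
\]
Hence $U$ is not homogeneous on $\{t\le0\}$, and by (D) it has a half-space blow-up. Lemma 5 then shows that $v$ is regular on $Q_{c'\ell}(q)$, with $c'>0$ fixed along the subsequence. As $c'\ell\ge R^{-11}\rho$ eventually and $\varphi(q)=0$, this is a contradiction.

2.\ Suppose that $\ell=R^{-10}\rho$. Put $A=R\rho+R^{-5}\rho^\eps$. By Lemma 3,
\begin{equation}\label{4.2}
\sup_{Q_\sigma}|v^q-v^p|\le CA\sigma^\alpha\qquad\text{for }\rho\le\sigma\le1\,.
\end{equation}
Let $n=\lceil R^2\rceil$, $\zeta=(q-p)/n$ and $w=v^{p+\zeta}-v^p$, so that
\begin{equation}\label{4.3}
\sum_{j=0}^{n-1}w(y+j\zeta)=v^q(y)-v^p(y).
\end{equation}
Let $R\rho/\theta^2\le\sigma\le1/2$. The flatness of $p$ at the scale $2\sigma$ makes $v^p$ and $v^{p+\zeta}$ positive on $Q_\sigma\cap\{t\le-\theta^4\sigma^2\}$. Thus Lemma 2 applies to $w$ at the scale $\sigma$ with $K=S(\sigma)+CA\sigma^2$. Take $y=(x',-\theta^2\sigma^2)$ with $|x'|\le\theta\sigma$. Since $\|j\zeta\|\le\theta^2\sigma$, we see from \eqref{3.2} that each term in \eqref{4.3} differs from $w(y)$ by at most $C\theta^2K$. With \eqref{4.2} this gives $S_0(\theta\sigma)\le CA\sigma^\alpha+C\theta^2K$. By \eqref{3.3} and \eqref{3.5} we obtain $|w(0)|\le CA(R\rho)^\alpha$.

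On the other hand $\zeta\in Q_{\rho/\sqrt n}$, and the flatness of $p$ at this scale gives $w(0)\ge(m-8\delta)\rho^2/n$. Therefore $1\le CR^4A\rho^{-\eps}=C(R^5\rho^{1-\eps}+R^{-1})\to0$, which is again a contradiction. \qed

\section{Continuity of the time derivative}

In this section we prove the upper bound. We first derive a quantitative Sard theorem for smooth data, and then apply it at small scales to data of class $\cC^\gamma$.

\medskip
\textbf{Proposition 7.} \emph{Let $v\in\cS$ and let $B$ be a closed Euclidean ball of small radius $r$ with centre in $Q_2$. Let $F$ be the set of points of $B$ that are $2\delta$-flat on $[r^N,1]$. Then the time coordinates of the points of $F$ can be covered by $C$ intervals of length $Cr^{N-1}$.}

\medskip
\textbf{Proof.} Put $k=1000N$, $j_*=300N$, $J_j=k(2k)^j$ and $J=J_{j_*}$. Let $L=\log(1/r)$ and $R=L^2$. We call a quantity \emph{negligible} if it is $O(r^{5N})$. We may assume that the compact set $F$ is not empty.

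\smallskip
1.\ \emph{The polynomial hull}. Let $\pi(p)$ be the vector of all monomials in $p\in\R^{d+1}$ of degree at most $J$. Choose $p_1,\ldots,p_n\in F$ so that the $\pi(p_i)$ form a basis of maximal volume for the span of $\pi(F)$. Then $n\le C$, and by Cramer's rule $F$ is contained in
\[
Z=\Big\{\,p\in B\ \Big|\ \pi(p)=\sum_{i=1}^nc_i\,\pi(p_i)\text{ for some }c_1,\ldots,c_n\in[-1,1]\,\Big\}.
\]
We claim that
\begin{equation}\label{5.1}
\text{every point of }Z\text{ is }4\delta\text{-flat on }[r^{N-1},1].
\end{equation}
This implies the result. Indeed, let $(x,t)$ and $(x',t-\rho^2)$ belong to $Z$ with $|x-x'|\le r^{N-1}$. If $\rho\ge r^{N-1}$, then flatness of both points at the scale $\rho$ gives $(m-4\delta)\rho^2\le v(x',t-\rho^2)\le4\delta\rho^2$, which is false. So the two times differ by at most $r^{2(N-1)}$. The set $Z$ is the preimage in $B$ of a parallelepiped under $\pi$, and (E) applies to it. Cutting a path in $Z$ into pieces of length $r^{N-1}$, we see that time varies by at most $Cr^{N-1}$ on each component.

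\smallskip
2.\ \emph{Closeness of the translates}. To prove \eqref{5.1} fix $p_0\in Z$ with coefficients $c_i$, and note that $\sum c_i=1$. For $0\le i\le n$ write $v_i=v^{p_i}$, with operator $\L_i$ and right-hand side $f_i$. Let $\ell\ge r^{N-1}$ be the smallest number such that $p_0$ is $4\delta$-flat on $[\ell,1]$. Since $|v_0-v_1|\le Cr$ we have $\ell\le Cr^{1/2}$. Put $\rho_-=r^{-1/10}\ell$ and $\rho_+=r^{1/4}$. As $\rho^{-\eps}\le r^{-1/100}$ for $\rho\ge r^N$, Lemma 3 shows that for $\rho\in[\rho_-,1]$ we have
\begin{equation}\label{5.2}
\sup_{Q_\rho}|v_i-v_1|\le Cr^{1/2}\rho^2\quad(i\ge1),\qquad\sup_{Q_\rho}|v_0-v_1|\le Cr^{1/20}\rho^2 .
\end{equation}
Our aim is to improve the second bound. Let $O=\bigcap_{i=0}^n\{v_i>0\}$ and
\[
\Omega_j=\{\,(x,-\rho^2)\mid\rho_-\le\rho\le2\rho_+,\ |x|\le2(j_*+1-j)L\rho\,\}\qquad(0\le j\le j_*).
\]
With each $y=(x,-\rho^2)\in\Omega_0$ we associate the lengths $s=r^{1/100}\rho$ and $\varrho=R^{-11}\rho/8$. By \eqref{5.2} at the scale $R\rho$,
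\begin{equation}\label{5.3}
|v_i-v_1|\le r^{1/40}s^2\quad\text{on }Q_{2s}(y)\qquad(0\le i\le n).
\end{equation}

3.\ \emph{Local structure}. Let $y\in\Omega_0\cap\bar O$. We record three facts.

(a) \emph{There is a cylinder $Q'\subset Q^-_{2s}(y)$ of radius $cs$ on which $v_i\ge cs^2$ for all $i$.} For $i=1$ this follows from (A) and (B). For the other indices it follows from \eqref{5.3}.

(b) \emph{There are polynomials $T_i$ of degree at most $k$ such that $v_i-T_i$ is negligible on $Q_{2s}(y)\cap\overline{\{v_i>0\}}$. If $y\in O$, then $v_i$ and $T_i$ have the same derivatives at $y$ up to order two.} If $Q_\varrho(y)$ meets $\partial\{v_i>0\}$, then Lemma 6 shows that $v_i=\frac12(\varphi_i)_+^2$ is regular on $Q_\varrho(y)$, and we take the Taylor polynomial of $\frac12\varphi_i^2$. Otherwise $v_i>0$ on $Q_\varrho(y)$. Interior estimates then give $|\partial^\beta v_i|\le C\varrho^{2-|\beta|}$ on $Q_{\varrho/2}(y)$ for $|\beta|\ge2$, and we take the Taylor polynomial of $v_i$. In both cases the error is at most $C(s/\varrho)^k\le r^{5N}$.

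(c) \emph{If $y\in\partial O$, then all $v_i=\frac12(\varphi_i)_+^2$ are regular on $Q_\varrho(y)$, and $0\le\varphi_i(y)\le Cr^{1/80}s$.} Indeed, $y\in\partial\{v_{i'}>0\}$ for some $i'$. By Lemma 6 and \eqref{4.1}, the function $v_{i'}$ vanishes on a cylinder of radius $cs$ inside $Q_s(y)$. By \eqref{5.3} and (B), every $v_i$ vanishes near the centre of this cylinder. Hence $Q_s(y)$ meets $\partial\{v_i>0\}$ for every $i$, and Lemma 6 applies. The bound on $\varphi_i(y)$ follows from \eqref{5.3}.

\smallskip
4.\ \emph{Polynomial dependence on the centre}. For a vector $g=(g_0,\ldots,g_n)$ let $|g|=\max_i|g_i|$ and
\[
[g]_D=\min_{\deg P\le D}\ \max_{0\le i\le n}|g_i-P(p_i)|\,.
\]
By duality, $[g]_D$ is the maximum of $\sum\mu_ig_i$ over all $\mu$ with $\sum|\mu_i|\le1$ and $\sum\mu_iP(p_i)=0$ whenever $\deg P\le D$. For componentwise products we have
\begin{equation}\label{5.4}
[gh]_{D+D'}\le|g|\,[h]_{D'}+2\,[g]_D\,|h|\,.
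\end{equation}
Write $\mathbf v(y)=(v_0(y),\ldots,v_n(y))$. We show by induction on $j\le j_*$ that
\begin{equation}\label{5.5}
[\mathbf v(y)]_{J_j}\le e_j:=Mr^{j/100}\qquad\text{for }y\in\Omega_j\cap\bar O\,.
\end{equation}
This is trivial for $j=0$. It also holds for all $j$ at points with $\rho\ge\rho_+$. For these points $p_i-p_1\in Q_s$, so by (b) the number $v_i(y)=v_1(y+p_i-p_1)$ differs negligibly from $T_1(y+p_i-p_1)$, which is a polynomial in $p_i$. Thus $[\mathbf v(y)]_k$ is negligible there.

Assume \eqref{5.5} for some $j<j_*$ and write $D=J_j$. Fix $y_0=(x_0,t_0)\in\Omega_{j+1}\cap\bar O$ with $t_0>-\rho_+^2$, and let
\[
\Omega=\{\,(x,t)\mid-\rho_+^2\le t\le t_0,\ |x-x_0|\le L|t|^{1/2}\,\}.
\]
For $y\in\Omega\cap\bar O$ the cylinder $Q'$ from (a) lies in $\Omega_j\cap O$, so that \eqref{5.5} holds on it.

We first consider $y\in\Omega\cap O$. For $\mu$ admissible in the dual formula for $[\,\cdot\,]_D$, the polynomial $\sum\mu_iT_i$ is bounded by $2e_j$ on $Q'$. Equivalence of norms on polynomials of degree at most $k$ gives $[\partial^\beta\mathbf v(y)]_D\le Cs^{-2}e_j$ for $|\beta|\le2$. On $O$ we have
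\[
\L_1v_i=-f_i+(\L_1-\L_i)v_i\,.
\]
The coefficients of $\L_1-\L_i$ are $O(r)$. These coefficients and $f_i$ are smooth functions of $p_i$, so their seminorms $[\,\cdot\,]_k$ are negligible. Hence \eqref{5.4} yields
\begin{equation}\label{5.6}
[\L_1\mathbf v(y)]_{D+k}\le Crs^{-2}e_j\le Cr^{1/2}e_j/|t|\qquad\text{for }y\in\Omega\cap O\,.
\end{equation}

We next consider $y\in\Omega\cap\partial O$. On $Q'$ we have $\varphi_i=\sqrt{2v_1}\,(1+g_i)^{1/2}$, where $g_i=v_i/v_1-1$ satisfies $|g|\le Cr^{1/40}$ and $[g]_D\le e_j/v_1$. Expanding the square root to order $k$ and using \eqref{5.4}, we get $[\varphi]_{kD}\le Ce_j/s$ on $Q'$. By \eqref{4.1} each $\varphi_i$ differs negligibly on $Q_{2s}(y)$ from a polynomial of degree at most $k$. So the same bound holds at $y$, again by duality and equivalence of norms. Since $v_i(y)=\frac12\varphi_i(y)^2$, it follows from (c) and \eqref{5.4} that
\begin{equation}\label{5.7}
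[\mathbf v(y)]_{2kD}\le Cr^{1/80}e_j\qquad\text{for }y\in\Omega\cap\partial O\,.
\end{equation}

Now take $\mu$ admissible for $J_{j+1}=2kD$ and let $U=\sum\mu_iv_i$. Then $|\L_1U|$ is bounded by \eqref{5.6} in $\Omega\cap O$ and $|U|$ by \eqref{5.7} on $\Omega\cap\partial O$. Moreover $U$ is negligible on $\Omega\cap\bar O\cap\{t=-\rho_+^2\}$, and $|U|\le M$ everywhere. The function
\[
\Psi(x,t)=|t|^{-1}\exp\big(c\,|x-x_0|^2/|t|-cL^2\big)
\]
is at least $1$ on the lateral boundary of $\Omega$, and direct differentiation shows that $\L_1\Psi\ge0$ for a small $c>0$. Also $\L_1\log(1/|t|)\ge1/|t|$. The maximum principle in $\Omega\cap O$ therefore gives
\[
|U(y_0)|\le Cr^{1/80}e_j+Cr^{1/2}e_j\log(1/|t_0|)+M|t_0|^{-1}e^{-cL^2}\le e_{j+1}
\]
for small $r$, because $|t_0|\ge r^{2N}$. This completes the proof of \eqref{5.5}.

\smallskip
5.\ \emph{Conclusion}. Let $w=v_0-v_1$. If $\rho_-\le\rho\le\rho_+$ and $|x|\le\rho$, then $y=(x,-\rho^2)$ belongs to $\Omega_{j_*}\cap O$ by flatness. By \eqref{5.5} and the definition of $Z$,
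\[
\Big|v_0(y)-\sum_{i=1}^nc_iv_i(y)\Big|\le(n+1)\,[\mathbf v(y)]_J\le Cr^{3N}.
\]
Since $\sum c_i=1$, the first bound in \eqref{5.2} gives $S_0(\rho)\le Cr^{1/2}\rho^2$. The same is true for $\rho\ge\rho_+$ because $|w|\le Cr$. By \eqref{3.3} and \eqref{3.5} with $A=r^{1/2}$ we obtain $S(\rho_-)\le Cr^{1/2}\rho_-^\alpha$, and hence
\[
S(\ell)\le Cr^{1/2-1/100-1/5}\,\ell^2\le\delta\ell^2 .
\]
Thus $p_0$ is $3\delta$-flat at the scale $\ell$, and by continuity it is $4\delta$-flat at slightly smaller scales. The minimality of $\ell$ forces $\ell=r^{N-1}$, which is \eqref{5.1}. \qed

\textbf{Theorem 8.} \emph{Consider the optimal stopping problem \eqref{2.1}, or more generally any solution of \eqref{2.2} in an open subset of $\R^{d+1}$. If the data $a,b,\lambda,f$ belong to $\cC^\gamma$ for some $\gamma>0$, then the Hausdorff and packing dimensions of the set of exceptional times satisfy}
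\begin{equation}\label{5.8}
\dim_H\cT\le\dim_P\cT\le\frac d{\gamma+2}\,.
\end{equation}

\textbf{Proof.} Fix a compact set $K$ in the domain and $m\in(0,1)$. By Lemma 1 and countable stability of dimension, it suffices to consider $\Sigma'=\{z\in\Sigma\cap K\mid\mu(z)>m\}$.

1.\ For $z_0\in\Sigma'$ and small $h$ let $u_h(x,t)=h^{-2}u^{z_0}(hx,h^2t)$. By (A), the function $u_h$ and its derivatives $\nabla u_h$, $D^2u_h$, $\partial_tu_h$ are bounded on $Q_5$, uniformly in $z_0$ and $h$. Replace the data by their approximating polynomials at $z_0$, adding $Ch^\gamma$ to that of $\lambda$ to keep it non-negative, and rescale. Let $v$ solve \eqref{2.2} on $Q_5$ with these data and with $v=u_h$ on the parabolic boundary. By (C) and the maximum principle, $u_h$ and $v$, as well as their data, differ by at most $\eta=Ch^\gamma$. Since $f(z_0)>m$, it follows from (A) that $u_h$ is normalised and $v\in\cS$, with $M,M_1,M_2,\ldots$ independent of $z_0$ and $h$.

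2.\ Fix $N\ge3$ and let $\eps$ and $\delta$ be as in Section 3. Let $\Sigma_n$ be the set of $z\in\Sigma'$ that are $\delta$-flat on $(0,1/n]$ and satisfy $u^z_t(0,t)\le-m$ for $-1/n^2\le t<0$. By Lemma 1 we have $\Sigma'=\bigcup_n\Sigma_n$. If $(x,t)$ and $(x',t-\rho^2)$ belong to $\Sigma_n$ with $0<\rho\le1/n$, then $\rho<|x-x'|$, since otherwise $u(x',t-\rho^2)\ge(m-\delta)\rho^2>0$. Hence $\Sigma_n$ is covered by $C_nh^{-d}$ cylinders $Q_h(z_0)$ with $z_0\in\Sigma_n$.

3.\ Rescale one of these cylinders as in the first step, and define $r$ by $r^N=\eta^{1-\eps}$. By Lemma 4, each rescaled point of $\Sigma_n\cap Q_h(z_0)$ becomes $2\delta$-flat for $v$ on $[r^N,1]$ after a time shift of at most $C\eta\le Cr^{N-1}$. Cover $Q_2$ by $Cr^{-d-1}$ balls of radius $r$ and apply Proposition 7 in each of them. Scaling back, the times of $\Sigma_n$ are covered by $C_nh^{-d}r^{-d-1}$ intervals of length $Ch^2r^{N-1}$. Letting $h\downarrow0$, we see that their upper box dimension is at most
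\[
\frac{d+(d+1)\gamma/N}{2+\gamma(1-\eps)(1-1/N)}\,.
\]
This bounds the packing dimension of the times of $\Sigma'$, and \eqref{5.8} follows upon letting $N\to\infty$. \qed

\textbf{Corollary 9.} \emph{If $\gamma>d-2$, then for almost every $t$ smooth fit holds at $(x,t)$ for all $x$. If the data are $C^\infty$, this is true for all $t$ outside a set of Hausdorff and packing dimension zero.}

\medskip
\textbf{Remark 10.} Theorem 8 also applies when $X$ has additional compound Poisson jumps with a compactly supported L\'evy measure $\nu$. In that case $u$ solves \eqref{2.2} with $f$ replaced by $f-\int(u(x+\xi,t)-u(x,t))\,\nu(d\xi)$. The new term is H\"older continuous, so (A) applies and shows that it belongs to $\cC^2$. Hence \eqref{5.8} holds with $\min\{\gamma,2\}$ in place of $\gamma$. For smooth data this gives smooth fit at almost every time when $d\le3$.

\section{Discontinuity of the time derivative}

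In this section we show that Theorem 8 is sharp. Throughout we take $\L=\partial_t-\Delta$ and count derivatives in the ordinary way. The function $(t_0-t)_+$ solves \eqref{2.2} with $f=1$, and its time derivative jumps at $t_0$. We first join two such solutions with different values of $t_0$, changing $f$ only slightly.

\medskip
\textbf{Lemma 11.} \emph{For every integer $k\ge1$ there are $\kappa_0\in(0,1)$ and $C$ such that for each $\kappa\in[0,\kappa_0]$ there is a solution $u_\kappa$ of \eqref{2.2} on $\R^{d+1}$, with right-hand side $f_\kappa\in[1/2,2]$, satisfying}
\begin{align}
&u_\kappa=(\kappa-t)_+\ \text{ if }|x|\le\tfrac12,\qquad u_\kappa=(-t)_+\ \text{ if }|x|\ge1,\qquad f_\kappa=1\ \text{ in both cases},\label{6.1}\\
&|u_\kappa-(-t)_+|+|\partial_tu_\kappa|+|D^2u_\kappa|\le C,\label{6.2}\\
&\|f_\kappa-1\|_{C^k}\le C\kappa,\qquad\|\partial_tf_\kappa\|_{C^{k-1}}\le C\kappa^k.\label{6.3}
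\end{align}

\textbf{Proof.} We may assume that $\kappa>0$. On the annulus $\frac12<|x|<1$ put $\sigma=(|x|-\frac12)(1-|x|)$ and $\omega=\kappa\sigma^{k+2}$. Let $g$ be the radial function that decreases from $\kappa$ to $0$ across the annulus with $|\nabla g|=c_k\,\omega\sigma$. Set
\[
q=|\nabla g|^2\qquad\text{and}\qquad\xi=(g(x)-t)/q\,.
\]
Then $|\partial^\beta g|\le C_\beta\,\omega\sigma^{2-|\beta|}$ for $|\beta|\ge1$, and $|\partial^\beta q|\le C_\beta\,\omega^2\sigma^{2-|\beta|}$ for all $\beta$.

1.\ For a function $W(x,\xi)$ the chain rule gives $-q\,\L W=W_{\xi\xi}+W_\xi+\mathcal RW$, where
\[
\mathcal RW=q\,\Delta_xW+2q\,\nabla\xi\cdot\nabla_xW_\xi+(q|\nabla\xi|^2-1)\,W_{\xi\xi}+q\,\Delta\xi\,W_\xi
\]
with $q\nabla\xi=\nabla g-\xi\nabla q$ and $q\Delta\xi=\Delta g-2\nabla q\cdot\nabla\xi-\xi\Delta q$. Let $\mathcal E_j$ be the class of finite sums $\sum_ic_i(x)\,\xi^ie^{-\xi}$ with $|\partial^\beta c_i|\le C_\beta\,\omega^{j+2}\sigma^{2-|\beta|}$ for all $\beta$, uniformly in $\kappa$. The formulas above show that $\mathcal R$ maps $\mathcal E_j$ into $\mathcal E_{j+1}$.

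The operator $\partial_\xi^2+\partial_\xi$ sends $P(\xi)e^{-\xi}$ to $(P''-P')e^{-\xi}$. It is therefore onto on $\mathcal E_j$, and its kernel consists of the functions $c(x)e^{-\xi}$. Starting from $W_0=qe^{-\xi}$, we can thus define $W_j\in\mathcal E_j$ for $j\ge1$ by
\[
(\partial_\xi^2+\partial_\xi)W_j=-\mathcal RW_{j-1},\qquad\partial_\xi W_j(x,0)=0\,.
\]

2.\ Let $W=W_0+\cdots+W_{4k}$. On the annulus define $u_\kappa=g-t-W(x,0)+W(x,\xi)$ for $\xi>0$ and $u_\kappa=0$ for $\xi\le0$. For $\xi>0$ we have
\[
u_\kappa=q\,(\xi-1+e^{-\xi})+O\big(\omega q\min\{\xi^2,1\}\big).
\]
Hence $u_\kappa>0$ there when $\kappa_0$ is small, and $u_\kappa$ vanishes to second order at $\xi=0$. Moreover $\L u_\kappa=-f_\kappa$ on $\{\xi>0\}$, where
\[
f_\kappa=1+\Delta\big(g-W(\cdot,0)\big)+\chi(\xi)\,q^{-1}\mathcal RW_{4k}
\]
and $\chi$ is a smooth function equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$.

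The second term of $f_\kappa$ does not depend on $t$, and its derivatives of order at most $k$ are $O(\omega\sigma^{-k})=O(\kappa\sigma^2)$. The third term is $O(\omega^{4k+1})$. Each derivative in $x$ or $t$ costs a factor of at most $C/q\le C\omega^{-3}$, since powers of $\xi$ are absorbed by $e^{-\xi}$. So its derivatives of order at most $k$ are $O(\omega^{k+1})$. It follows that $f_\kappa$, extended by $1$, is $C^k$ and satisfies \eqref{6.3}.

Finally, $\partial_tu_\kappa$ and $D^2u_\kappa$ are bounded on the annulus. The quantities $u_\kappa-(g-t)_+=O(q)$ and $\nabla u_\kappa=O(\omega\sigma)$ tend to zero at its boundary. Extending $u_\kappa$ by \eqref{6.1} therefore gives a solution on $\R^{d+1}$ satisfying \eqref{6.2}. \qed

\textbf{Theorem 12.} \emph{Let $d\ge1$ and $\gamma>0$. Let $X$ be Brownian motion in $\R^d$ with generator $\Delta$, and let $\lambda=G=0$. There are $T>0$, a function $H\in\cC^\gamma$ with values in $[-2,-1/2]$, and a bounded Lipschitz function $\Phi\ge0$, such that the problem \eqref{2.1} has}
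\[
\dim_H\cT=\min\Big\{1,\ \frac d{\gamma+2}\Big\}\,.
\]
\emph{If $\gamma<d-2$ they can be chosen so that $\cT=(0,T)$. More precisely, for every $t\in(0,T)$ there is $x$ at which $\partial_tV(t,x)$ does not exist.}

\medskip
\textbf{Proof.} Let $l=\lceil\gamma\rceil$, and apply Lemma 11 with $k\ge l$ so large that $\gamma k\ge\gamma+2l$.

1.\ For small $\vartheta>0$ choose $L=\lfloor c\,\vartheta^{-d}\rfloor$ disjoint closed balls of radius $\vartheta$ in $\{|x|<1/2\}$, where $c\in(0,1)$ depends only on $d$. Label them $0,\ldots,L-1$. Repeating this pattern inside each ball, we obtain $L^n$ balls of radius $\vartheta^n$ in generation $n\ge1$. Put $h=\min\{\vartheta^{\gamma+2},1/L\}$ and $c_0=\kappa_0/L$. A ball $B$ of generation $n$ with label $j$ receives the \emph{height} $c_0jh^n$. Write $x_B$ for its centre, $\varrho=\vartheta^n$ for its radius, $t_B$ for the sum of the heights of its ancestors, and
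\[
\kappa_B=c_0jh^n/\varrho^2\le\kappa_0\,\varrho^\gamma .
\]

2.\ Start with the solution $(-t)_+$ and $f=1$. Before step $n$ the solution equals $(t_B-t)_+$ and $f$ equals $1$ for $x$ near each ball $B$ of generation $n$. In step $n$ we replace them on $B\times\R$ by
\[
\varrho^2\,u_{\kappa_B}\Big(\frac{x-x_B}\varrho,\frac{t-t_B}{\varrho^2}\Big)\qquad\text{and}\qquad f_{\kappa_B}\Big(\frac{x-x_B}\varrho,\frac{t-t_B}{\varrho^2}\Big).
\]
By \eqref{6.1} this gives a solution of \eqref{2.2} to which step $n+1$ applies. By \eqref{6.2} and \eqref{6.3} the solutions and right-hand sides converge uniformly, and the limit $u$ solves \eqref{2.2} with bounded $u_t$ and $D^2u$.

The limit $f-1$ is a sum of functions with disjoint supports, one for each ball. By \eqref{6.3}, a spatial derivative of order $i\le l$ of the term belonging to $B$ is $O(\varrho^{\gamma-i})$. A derivative of order at most $l$ that involves $t$ is $O(\varrho^{\gamma k-2l})=O(\varrho^\gamma)$. Hence $f$ is Lipschitz in $t$, and its derivatives of order $l-1$ are H\"older with exponent $\gamma-l+1$. Thus $f\in\cC^\gamma$.

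3.\ If $x$ is the intersection of a nested sequence of balls with labels $j_1,j_2,\ldots$, then
\[
u(x,t)=\Big(c_0\sum_{n\ge1}j_nh^n-t\Big)_+ .
\]
So at every time in $\mathcal K=\{c_0\sum_{n\ge1}j_nh^n\mid0\le j_n<L\}$ there is a point where $u_t$ does not exist.

If $\gamma+2<d$, then $h=1/L$ for small $\vartheta$, so that $\mathcal K=[0,c_0]$. In this case we take $T=c_0$.

If $\gamma+2\ge d$, then $h=\vartheta^{\gamma+2}<1/L$. The set $\mathcal K\subset[0,1)$ is then a self-similar Cantor set of dimension $\log L/\log(1/h)$, which tends to $d/(\gamma+2)$ as $\vartheta\downarrow0$. The bounds in the second step do not depend on $\vartheta$. We may therefore carry out the construction for a sequence $\vartheta\downarrow0$ in disjoint unit balls, and we take $T=1$. This gives $\dim_H\cT\ge d/(\gamma+2)$, and equality holds by Theorem 8.

4.\ Put $H(t,x)=-f(x,T-t)$ and $\Phi=u(\cdot,0)$. The function $u$ and its derivatives $\nabla u$, $D^2u$, $u_t$ are bounded on $\R^d\times[0,T]$. By the It\^o--Krylov formula \cite[Section 2.10]{Kr} and \eqref{2.2}, the process $u(X_s,T-s)+\int_t^sH(r,X_r)\,dr$ is a supermartingale, and it is a martingale up to the first time that $u(X_s,T-s)=0$. Optional sampling gives $V(t,x)=u(x,T-t)$, and the proof is complete. \qed

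\end{document}
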